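\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cshape}{\mathsf{CShape}}

\title{Hitting Sets for Combinatorial Shapes\\ from Four-wise Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhaskara, Desai, and Srinivasan constructed explicit $\eps$-hitting sets of
size $\poly(mn/\eps)$ for combinatorial shapes over $[m]^n$. We give a short,
self-contained proof of their theorem for all $m$, $n$ and $\eps$. The
construction is built from affine maps and cubic polynomials over finite
fields, and the analysis consists of moment estimates and one application of
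the pigeonhole principle. It uses no expanders, no central limit theorem, and
no earlier generator or hitting set. The low weight case needs only one level
of hashing and no inner hitting set, a simplification that those authors asked
for.
\end{abstract}

\section{Introduction}

Random sampling easily produces objects that are hard to write down
deterministically. Hitting sets are a standard example. An $\eps$-hitting set
for a class of tests contains an accepted input for every test that accepts at
least an $\eps$ fraction of all inputs. If the class is not too large, a small
random set has this property, and the task is to match it by an explicit
construction. For read-once tests computable in logarithmic space, Nisan's
generator \cite{Nisan} gives quasipolynomial size. Much work has gone into
reaching polynomial size for natural subclasses.

Combinatorial shapes, introduced by Gopalan, Meka, Reingold, and Zuckerman
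\cite{GMRZ}, are one such subclass. A shape reads $x\in[m]^n$, counts the
indices $i$ for which $x_i$ lies in a prescribed set $A_i$, and decides on the
basis of this count. Rectangles, majorities, parities and exact counts are all
shapes. An exact count often holds with only inverse polynomial probability, so
the dependence on $\eps$ is a central part of the problem. It was settled by
Bhaskara, Desai, and Srinivasan \cite{BDS}.

\paragraph{Our result.} We give a simpler proof of their main theorem.

\begin{theorem}[\cite{BDS}, informal]
Combinatorial shapes over $[m]^n$ have explicit $\eps$-hitting sets of size
polynomial in $m$, $n$ and $1/\eps$.
\end{theorem}

The original proof\footnote{Our description follows the arXiv version of
\cite{BDS}.} invokes the generator of \cite{GMRZ}, the hitting set of Linial,
Luby, Saks, and Zuckerman \cite{LLSZ}, a theorem of Even et al.\ \cite{EGLNV},
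the Berry--Esseen theorem, perfect hash families, and walks on expanders of
varying degree. It also develops a fractional perfect hash family and a
strengthened hitting set for rectangles, which is used inside each bucket of an
outer hash function. The proof below needs none of these results. Its two tools,
Lemmas~\ref{lem:rect} and~\ref{lem:hash}, are each proved by averaging over one
random affine permutation. Every bucket is filled directly from a $4$-wise
independent space, which answers the request in \cite{BDS} for a construction
without an inner hitting set.

\paragraph{Related work.} We know of no proof of the theorem other than that of
\cite{BDS}. The later generators of De \cite{De} and of Gopalan, Kane, and Meka
\cite{GKM} give a two-sided guarantee, but have superpolynomial support when
$\eps=1/n$; the latter has seed length
$O(\log(mn/\eps)(\log\log(mn/\eps))^2)$. The recently announced equality
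$\mathsf{L}=\mathsf{BPL}$ \cite{OpenAI} does not by itself supply a hitting
set, which must be chosen without seeing the test.

We keep several ideas of \cite{BDS}: the division into high and low weight,
padding, interpolation between two strings, the separation of small and large
sets $A_i$, and inclusion--exclusion within a bucket. Adding up gains from
logarithmically many buckets goes back to Rabani and Shpilka \cite{RS}. We
obtain these gains by Berger's fourth moment method \cite{Berger}.

Our two tools also have antecedents. The statement of Lemma~\ref{lem:rect} is,
up to the polynomial, a weak form of the theorem of \cite{LLSZ}. Our proof uses
the two-point sampling of Chor and Goldreich \cite{CG}, with one seed shared by
all coordinates, much as Hoza and Zuckerman \cite{HZ} share the seed of a
hitter. Lemma~\ref{lem:hash} replaces both hash families of \cite{BDS}. It
combines the collision count of Fredman, Koml\'os, and Szemer\'edi \cite{FKS}
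with the bucket splitting of extendible hashing \cite{FNPS}. Recursive
splitting, and recording the index of the first successful trial, also appear
in practical perfect hashing \cite{EGV}.

\section{Notation and Preliminaries}

\begin{definition}[Combinatorial Shapes]
The class $\cshape(m,n)$ consists of the functions $f:[m]^n\to\{0,1\}$ of the
form $f(x)=h(S(x))$, where
\[
S(x)=\sum_{i=1}^n 1_{A_i}(x_i),\qquad A_1,\dots,A_n\subseteq[m],\qquad
h:\{0,\dots,n\}\to\{0,1\}.
\]
\end{definition}

\begin{definition}[Hitting Sets]
A set $\mathcal H\subseteq[m]^n$ is an \emph{$\eps$-hitting set} ($\eps$-HS)
for a class of functions if every $f$ in the class with
$\Pr_x[f(x)=1]\ge\eps$ accepts some element of $\mathcal H$.
\end{definition}

\paragraph{Notation.} Random choices are uniform, $\Pr_x$ refers to a uniform
$x\in[m]^n$, and logarithms are to base $2$. For a given shape, put
$p_i=|A_i|/m$ and $w_i=p_i(1-p_i)$. Then $S(x)$ has mean $\mu=\sum_i p_i$ and
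variance $w=\sum_i w_i$. As in \cite{BDS}, we call $w$ the \emph{weight} of the
shape. Partitions are ordered and may have empty parts, and their parts are
called \emph{buckets}. An object is \emph{explicit} if a deterministic
algorithm lists it in time polynomial in its stated size bound.

\paragraph{Bounded independence.} When $s\ge2$ is a power of two, we identify
$[s]$ with the field $\mathbb F_s$, which can be constructed in time $\poly(s)$
by exhaustive search. Let $\Pi_s$ be the set of the $s(s-1)$ permutations
$z\mapsto az+b$ with $a\ne0$. Exactly one of them sends a given pair of
distinct points to another given pair of distinct points. This gives the first
fact below, and polynomial interpolation gives the second.

\begin{fact}\label{fact:perm}
For distinct $i,j\in[s]$, a set $G\subseteq[s]$, and a random $\pi\in\Pi_s$,
\[
\Pr[\pi(i)\in G]=|G|/s,\qquad \Pr[\pi(i)\in G\text{ and }\pi(j)\in G]\le(|G|/s)^2.
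\]
\end{fact}

\begin{fact}\label{fact:omega}
Let $n\ge4$ be a power of two, and let $\Omega\subseteq[n]^n$ consist of the
value tables of the $n^4$ polynomials of degree at most $3$ over $\mathbb F_n$.
Any four distinct coordinates of a random $y\in\Omega$ are independent and
uniform.
\end{fact}

\paragraph{Concentration.} We use one standard tail bound.

\begin{fact}\label{fact:tail}
Let $Z$ be a sum of independent $\{0,1\}$-valued random variables with
$\mathrm{Var}\,Z\le v$, and let $0<d\le v$. Then
$\Pr[\,|Z-\E Z|\ge2\sqrt{dv}\,]\le2e^{-d}$.
\end{fact}

\begin{proof}
Put $\lambda=\sqrt{d/v}\le1$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we have
$\E e^{\pm\lambda(Z-\E Z)}\le e^{\lambda^2v}=e^d$. Apply Markov's inequality at
the level $e^{2d}$.
\end{proof}

\paragraph{Rectangles and hashing.} The next two lemmas are proved in
Sections~\ref{sec:rect} and~\ref{sec:hash}.

\begin{lemma}[Short Rectangles]\label{lem:rect}
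Let $s\ge2$ be a power of two, $k\ge1$ an integer, and $0<\delta\le1$. There is
an explicit set $\mathcal R\subseteq[s]^k$ of size at most $s^2\,2^{7k}/\delta^2$
that meets every product $G_1\times\dots\times G_k\subseteq[s]^k$ with
$\prod_b(|G_b|/s)\ge\delta$.
\end{lemma}

\begin{lemma}[Light Partitions]\label{lem:hash}
Let $n\ge2$ and $U\ge1$ be powers of two, and put $k=7U$. There is an explicit
family $\mathcal P$ of at most $n^24^k$ partitions of $[n]$ into $k$ buckets
with the following property. For every $u\in[0,1/2]^n$ with $\sum_iu_i\le U$,
some partition in $\mathcal P$ has $\sum_{i\in B}u_i\le3/4$ for each of its
buckets $B$.
\end{lemma}

\section{Outline of the Construction}

We begin by reducing the three parameters to one.

\begin{lemma}\label{lem:params}
Suppose that for every power of two $N\ge2^{11}$ there is an explicit $(1/N)$-HS
for $\cshape(N,N)$ of size $N^{O(1)}$. Then for all $m,n$ and $0<\eps\le1$
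there is an explicit $\eps$-HS for $\cshape(m,n)$ of size $\poly(mn/\eps)$.
\end{lemma}

\begin{proof}
Let $N$ be the least power of two that is at least
$\max\{2^{11},2mn,2/\eps\}$, and let $\varphi:[N]\to[m]$ be reduction modulo
$m$. Each symbol has at least $\lfloor N/m\rfloor\ge(1-\frac1{2n})N/m$
preimages. Define $\Phi:[N]^N\to[m]^n$ by
$\Phi(x)=(\varphi(x_1),\dots,\varphi(x_n))$. If $f\in\cshape(m,n)$, then
$f\circ\Phi\in\cshape(N,N)$: use the sets $\varphi^{-1}(A_i)$ for $i\le n$ and
the empty set for $i>n$. If $f$ accepts with probability at least $\eps$, then
$f\circ\Phi$ accepts with probability at least
$(1-\frac1{2n})^n\eps\ge\eps/2\ge1/N$. So the image of the given hitting set
under $\Phi$ is an $\eps$-HS.
\end{proof}

Next is the interpolation step of \cite{BDS}. For $\mathcal T\subseteq[m]^n$,
let
\[
\mathrm{Int}(\mathcal T)=\{(z_1,\dots,z_i,y_{i+1},\dots,y_n):
y,z\in\mathcal T,\ 0\le i\le n\}.
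\]

\begin{lemma}\label{lem:int}
If $y,z\in\mathcal T$, then $S$ takes every integer value in $[S(y),S(z)]$ on
$\mathrm{Int}(\mathcal T)$.
\end{lemma}

\begin{proof}
As $i$ runs from $0$ to $n$, the value of $S$ moves from $S(y)$ to $S(z)$ in
steps of size at most one.
\end{proof}

\paragraph{Overview of the Constructions.} Take $m=n$ and $\eps=1/n$, and let
$t$ be a suitable multiple of $\log n$. In both cases below we divide the
coordinates into $O(t)$ buckets and copy each bucket from some string of
$\Omega$.

If $w\ge t$, then $f$ accepts a value of $S$ within $2\sqrt{w\log n}$ of the
mean. We take just two random strings of $\Omega$ and keep the better one in
each of $t$ buckets. This moves $S$ by at least $\sqrt{tw}/4$ on average, in
whichever direction we choose. Interpolation then reaches the accepted value.

If $w<t$, then a typical input has only $O(t)$ coordinates at which
$1_{A_i}(x_i)$ takes its less likely value. Lemma~\ref{lem:hash} puts these
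coordinates in separate buckets and, at the same time, makes every bucket
light. In a light bucket, pairwise independence produces zero or one such
coordinate at least a quarter as often as full independence does. The task thus
becomes one of hitting a rectangle of dimension $O(t)$, and
Lemma~\ref{lem:rect} does that.

\section{Hitting sets for Combinatorial Shapes}

Throughout this section, $m=n=2^d$ with $d\ge11$, and $t$ is the power of two
with $64d\le t<128d$. We will use
\[
t\le n,\qquad 2^t\le n^{128},\qquad 2e^{-d}\le\frac1{2n}.
\]
We prove the following statement.

\begin{theorem}\label{thm:square}
There is an explicit $(1/n)$-HS for $\cshape(n,n)$ of size $n^{O(1)}$.
\end{theorem}

By Lemma~\ref{lem:params}, it implies the main theorem for all values of the
parameters.

\begin{theorem}\label{thm:main}
For all positive integers $m,n$ and all $0<\eps\le1$, the class $\cshape(m,n)$
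has an explicit $\eps$-hitting set of size $\poly(mn/\eps)$.
\end{theorem}

In the two analyses below, $f$ is a fixed shape with $\Pr_x[f(x)=1]\ge1/n$. The
constructions do not depend on $f$.

\subsection{High weight case}

\begin{theorem}\label{thm:high}
There is an explicit $(1/n)$-HS $\mathcal H_{\rm high}$ of size $n^{O(1)}$ for
the shapes in $\cshape(n,n)$ of weight $w\ge t$.
\end{theorem}

\paragraph{Construction.} Cut $[n]$ into intervals $I_1,\dots,I_t$ of length
$n/t$. Each $\pi\in\Pi_n$ defines buckets $B_b=\pi^{-1}(I_b)$. For every
$\pi\in\Pi_n$ and every $y,y'\in\Omega$, put into $\mathcal T$ all strings
obtained by copying each bucket either from $y$ or from $y'$. Then
$|\mathcal T|\le n^{10}2^t$. Let
$\mathcal H_{\rm high}=\mathrm{Int}(\mathcal T)$, which has size at most
$(n+1)|\mathcal T|^2=n^{O(1)}$.

\paragraph{Analysis.} Choose $\pi$, $y$ and $y'$ independently at random. Put
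\[
Z_b=\sum_{i\in B_b}\bigl(1_{A_i}(y_i)-p_i\bigr),
\]
define $Z_b'$ in the same way from $y'$, and let $\sigma^2=w/t\ge1$.

\begin{claim}\label{claim:gain}
For every $b$, we have $\E\max(Z_b,Z_b')\ge\sigma/4$ and
$\E\min(Z_b,Z_b')\le-\sigma/4$.
\end{claim}

\begin{proof}
Given $\pi$, the summands of $Z_b$ are $4$-wise independent, have mean zero,
and lie in $[-1,1]$. Hence
\[
\E[Z_b^2\mid\pi]=\sum_{i\in B_b}w_i,\qquad
\E[Z_b^4\mid\pi]\le\sum_{i\in B_b}w_i+3\sum_{i,j\in B_b,\ i\ne j}w_iw_j.
\]
Averaging over $\pi$ with Fact~\ref{fact:perm} gives $\E Z_b^2=\sigma^2$ and
$\E Z_b^4\le\sigma^2+3\sigma^4\le4\sigma^4$. H\"older's inequality
$(\E Z_b^2)^3\le(\E|Z_b|)^2\,\E Z_b^4$ now yields $\E|Z_b|\ge\sigma/2$. Given
$\pi$ and $y$, the variable $Z_b'$ has mean zero, so
$\E|Z_b-Z_b'|\ge\E|Z_b|\ge\sigma/2$ by Jensen's inequality. Finally, the
maximum and minimum equal $\frac12(Z_b+Z_b')\pm\frac12|Z_b-Z_b'|$, and
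$\E[Z_b+Z_b']=0$.
\end{proof}

For any $\pi,y,y'$, copying each bucket from the string that gives the larger
sum produces an element of $\mathcal T$ with $S=\mu+\sum_b\max(Z_b,Z_b')$. The
same holds for the minimum. Since $t\sigma/4=\sqrt{tw}/4\ge2\sqrt{dw}$, the
claim shows that there are $x^-,x^+\in\mathcal T$ with
\[
S(x^-)\le\mu-2\sqrt{dw},\qquad S(x^+)\ge\mu+2\sqrt{dw}.
\]
By Fact~\ref{fact:tail} with $v=w$, we have
$\Pr_x[\,|S(x)-\mu|\ge2\sqrt{dw}\,]\le1/(2n)$. So some accepted $x$ satisfies
$S(x^-)\le S(x)\le S(x^+)$. By Lemma~\ref{lem:int}, an element of
$\mathcal H_{\rm high}$ has the same value of $S$ as $x$, and it is accepted
too. This proves Theorem~\ref{thm:high}.\qed

\subsection{Low weight case}

\begin{theorem}\label{thm:low}
There is an explicit $(1/n)$-HS $\mathcal H_{\rm low}$ of size $n^{O(1)}$ for
the shapes in $\cshape(n,n)$ of weight $w<t$.
\end{theorem}

\paragraph{Construction.} Let $\mathcal P$ be the family of
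Lemma~\ref{lem:hash} for $U=4t$, so that its partitions have $k=28t$ buckets.
Identify $\Omega$ with $[n^4]$, and let $\mathcal R\subseteq\Omega^k$ be the
set of Lemma~\ref{lem:rect} for $\delta=1/(2n^3\,48^k)$. For every
$(B_1,\dots,B_k)\in\mathcal P$ and every
$(y^{(1)},\dots,y^{(k)})\in\mathcal R$, put into $\mathcal H_{\rm low}$ the
string that agrees with $y^{(b)}$ on $B_b$ for all $b$. As $k=O(\log n)$, we
have $|\mathcal H_{\rm low}|\le|\mathcal P||\mathcal R|=n^{O(1)}$.

\paragraph{Analysis.} If $p_i\le1/2$, put $R_i=A_i$ and $c_i=1$. Otherwise put
$R_i=[n]\setminus A_i$ and $c_i=-1$. Let $r_i=|R_i|/n\le1/2$. Then
$w_i=r_i(1-r_i)\ge r_i/2$, so $\sum_ir_i\le2t$. Let $K(x)=\{i:x_i\in R_i\}$ be
the set of \emph{rare} coordinates of $x$. With $S_0=|\{i:c_i=-1\}|$, we have
\[
S(x)=S_0+\sum_{i\in K(x)}c_i.
\]

Call $B\subseteq[n]$ \emph{light} if $\sum_{i\in B}r_i\le3/4$. For
$\tau\in\{-1,0,1\}$, define
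\[
E(B,\tau)=\Bigl\{x\in[n]^n:\ |K(x)\cap B|\le1\ \text{ and }
\sum_{i\in K(x)\cap B}c_i=\tau\Bigr\}.
\]
Membership in this set depends only on the coordinates in $B$. A \emph{cell} is
a set of the form $\bigcap_{b=1}^kE(B_b,\tau_b)$, where
$(B_1,\dots,B_k)\in\mathcal P$ has only light buckets and
$\tau_1,\dots,\tau_k\in\{-1,0,1\}$. There are at most
$|\mathcal P|\,3^k\le n^212^k$ cells. On a cell, $S$ equals $S_0+\sum_b\tau_b$,
so $f$ is constant there.

\begin{claim}\label{claim:cell}
Some cell on which $f=1$ has probability at least $1/(2n^312^k)$.
\end{claim}

\begin{proof}
We first show that every $x$ with $|K(x)|\le3t$ lies in a cell. Put $u_i=1/2$
for $i\in K(x)$ and $u_i=r_i$ otherwise. Then $\sum_iu_i\le3t/2+2t\le U$, so
some partition in $\mathcal P$ has $\sum_{i\in B}u_i\le3/4$ in every bucket.
Each bucket is light, because $r_i\le u_i$. Each contains at most one element
of $K(x)$, because two would contribute $1$ to the sum. Hence $x$ lies in a
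cell of this partition.

For uniform $x$, the variable $|K(x)|$ is a sum of independent indicators with
mean at most $2t$ and variance $w<t$. Since $2\sqrt{dt}\le t$,
Fact~\ref{fact:tail} with $v=t$ gives $\Pr_x[|K(x)|>3t]\le1/(2n)$. The cells on
which $f=1$ therefore cover a set of probability at least $1/n-1/(2n)=1/(2n)$.
The claim follows by the pigeonhole principle.
\end{proof}

\begin{claim}\label{claim:compare}
If $B$ is light, then
$\Pr_{y\in\Omega}[y\in E(B,\tau)]\ge\frac14\Pr_x[x\in E(B,\tau)]$ for every
$\tau\in\{-1,0,1\}$.
\end{claim}

\begin{proof}
For $\tau=0$, the event says that $B$ has no rare coordinate. By the union
bound, its probability under $\Omega$ is at least $1-\sum_{i\in B}r_i\ge1/4$.

For $\tau=\pm1$, the event is the disjoint union, over $i\in B$ with
$c_i=\tau$, of the events that $i$ is the only rare coordinate in $B$. Under
the uniform distribution, the $i$th of these has probability at most $r_i$.
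Under $\Omega$, pairwise independence and the union bound show that it has
probability at least $r_i-\sum_{j\in B\setminus\{i\}}r_ir_j\ge r_i/4$.
\end{proof}

Let $C=\bigcap_bE(B_b,\tau_b)$ be the cell from Claim~\ref{claim:cell}, and put
$G_b=\Omega\cap E(B_b,\tau_b)$. The buckets are disjoint, so the events
$E(B_b,\tau_b)$ are independent under the uniform distribution. By
Claim~\ref{claim:compare},
\[
\prod_{b=1}^k\frac{|G_b|}{|\Omega|}
\ \ge\ 4^{-k}\prod_{b=1}^k\Pr_x[x\in E(B_b,\tau_b)]
\ =\ 4^{-k}\Pr_x[x\in C]\ \ge\ \delta.
\]
Thus $\mathcal R$ contains a tuple with $y^{(b)}\in G_b$ for all $b$. The
string that agrees with $y^{(b)}$ on each $B_b$ belongs to both
$\mathcal H_{\rm low}$ and $C$, so $f$ accepts it. This proves
Theorem~\ref{thm:low}.\qed

\paragraph{Proof of Theorem~\ref{thm:square}.} Take
$\mathcal H_{\rm high}\cup\mathcal H_{\rm low}$.\qed

\section{Hitting sets for Short Rectangles}\label{sec:rect}

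In a pairwise independent ordering of $[s]$, the first element of a set of
density $\delta_b$ typically appears at a position of order at most
$1/\delta_b$. So it is enough to try all tuples of positions whose product is
small.

\begin{proof}[Proof of Lemma~\ref{lem:rect}]
Put $M=8^k/\delta$ and
\[
\mathcal R=\Bigl\{(\pi(j_1),\dots,\pi(j_k)):\ \pi\in\Pi_s,\ \
j_1,\dots,j_k\in[s],\ \ \prod_bj_b\le M\Bigr\},
\]
where the product is taken in the integers. The number of admissible tuples
$(j_1,\dots,j_k)$ is at most
\[
\sum_{j_1,\dots,j_k\ge1}\Bigl(\frac{M}{j_1\cdots j_k}\Bigr)^2
=M^2\Bigl(\sum_{j\ge1}j^{-2}\Bigr)^k\le2^kM^2,
\]
which gives the size bound. These tuples can be listed by depth-first search,
since every prefix with product at most $M$ extends to an admissible tuple by
appending ones.

Now let $\delta_b=|G_b|/s$ with $\prod_b\delta_b\ge\delta$. Choose
$\pi\in\Pi_s$ at random, and let $J_b$ be the least $j$ with $\pi(j)\in G_b$.
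For a positive integer $q\le s$, the number of $j\le q$ with $\pi(j)\in G_b$
has mean $q\delta_b$ and variance at most $q\delta_b$, by
Fact~\ref{fact:perm}. Chebyshev's inequality gives
\[
\Pr[J_b>q]\le\frac1{q\delta_b},
\]
and this holds trivially for $q>s$. Let $L_b$ be the least integer $\ell\ge0$
with $J_b\le2^\ell\lceil1/\delta_b\rceil$. Then $\Pr[L_b>\ell]\le2^{-\ell}$ for
all integers $\ell\ge0$, so $\E L_b\le2$. By linearity of expectation, some
$\pi$ has $\sum_bL_b\le2k$. For this $\pi$,
\[
\prod_bJ_b\le4^k\prod_b\frac2{\delta_b}\le M.
\]
Hence $(\pi(J_1),\dots,\pi(J_k))$ lies in both $\mathcal R$ and
$G_1\times\dots\times G_k$.
\end{proof}

\section{Constructing Light Partitions}\label{sec:hash}

We permute the coordinates and keep halving any interval that carries too much
weight. For some permutation only $O(U)$ halvings are needed, so we can afford
to list every possible outcome.

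\begin{proof}[Proof of Lemma~\ref{lem:hash}]
The \emph{dyadic intervals} of depth $\ell$ are the $2^\ell$ consecutive blocks
of length $n/2^\ell$ in $[n]$, for $0\le\ell\le\log n$. A \emph{dyadic
partition} is obtained from the single interval $[n]$ by repeatedly replacing
an interval by its two halves. One with at most $k$ intervals is described by a
binary tree with at most $2k-1$ nodes, and hence by a string of $2k$ bits that
records, in preorder, which nodes are split. So there are at most $4^k$ such
partitions, and they can be listed. Let $\mathcal P$ consist of their preimages
under all $\pi\in\Pi_n$, padded with empty buckets.

Fix $u$ and choose $\pi\in\Pi_n$ at random. For a dyadic interval $I$, put
\[
a_I=\sum_{i:\ \pi(i)\in I}u_i,\qquad
Y_I=\sum_{i\ne j:\ \pi(i),\pi(j)\in I}u_iu_j,
\]
where the second sum is over ordered pairs. Call $I$ \emph{heavy} if $a_I>3/4$.
Since every $u_i\le1/2$, we have $Y_I\ge a_I^2-a_I/2$, so a heavy interval has
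$Y_I>3/16$. If $I$ has depth $\ell$, then $\E Y_I\le U^24^{-\ell}$ by
Fact~\ref{fact:perm}. By Markov's inequality, the expected number of heavy
intervals of depth $\ell$ is at most $\frac{16}3U^22^{-\ell}$. There are at
most $4U-1$ intervals of depth less than $\log(4U)$. So the expected total
number of heavy intervals is at most
\[
4U-1+\sum_{\ell\ge\log(4U)}\frac{16}3U^22^{-\ell}=4U-1+\frac{8U}3\le k-1.
\]

Fix a $\pi$ with at most $k-1$ heavy intervals. Starting from $[n]$, halve
heavy intervals until none is left. This is possible because a single point is
never heavy. The result is a dyadic partition into at most $k$ intervals, and
its preimage under $\pi$ is the required member of $\mathcal P$.
\end{proof}

\section{Open Problems}

We have not optimized the exponent in Theorem~\ref{thm:main}, and it is large.
It would be interesting to see how small an elementary construction can make
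it.

Our argument finds one accepted input, and loses polynomial factors in
probability along the way. It therefore does not give a pseudorandom generator.
It also does not address the weighted exact sums proposed in \cite{BDS}, since
both the interpolation step and the count of cells use the fact that each
coordinate changes $S$ by at most one.

\end{document}
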